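\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\fa}{\mathfrak{a}}
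\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Long-range behaviour of Hartree--Fock orbitals]
{Long-range behaviour of Hartree--Fock orbitals and the Handy--Marron--Silverstone law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay at infinity of real closed-shell and spin-polarised solutions of the Hartree--Fock equations with Coulomb interaction. Handy, Marron and Silverstone predicted in 1969 that exchange forces all occupied orbitals to decay at the exponential rate of the highest one. We prove this law, with exact power corrections, for atoms and molecules after a generic perturbation of the potential in an arbitrarily small region. We also show that it can fail for the ground state in an exceptional potential. For the unperturbed Coulomb potential our results include highly charged neon-like and magnesium-like ions.
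\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\N$ and $q\in\{1,2\}$. For a column of orbitals $\Phi=(\varphi_1,\dots,\varphi_n)^\top\in H^2(\R^3;\R^n)$ we define the matrix of exchange potentials
\[
M(x):=\int_{\R^3}\frac{\Phi(y)\Phi(y)^\top}{|x-y|}\dd y .
\]
The Hartree--Fock equations for $N=qn$ electrons, with $q$ electrons in each orbital, are
\begin{equation}\label{eq:HF}
-\Delta\Phi+(V+q\tr M-M)\Phi=E\Phi,\qquad \int_{\R^3}\Phi\Phi^\top\dd x=1,\qquad E=\diag(\varepsilon_1,\dots,\varepsilon_n).
\end{equation}
Scalars are identified with multiples of the identity matrix. The case $q=2$ is the closed-shell model and $q=1$ is the spin-polarised one. By a \emph{solution} we always mean a pair $(\Phi,E)$ satisfying \eqref{eq:HF} with all $\varepsilon_i<0$; for the existence theory see Lieb and Simon \cite{LS} and Lions \cite{Lions}. The external potential is subject to the following assumption.

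\medskip
\begin{itemize}
\item[\bfseries(A1)] $V=-\mu*|\cdot|^{-1}$, where $\mu$ is the sum of finitely many point charges and a real, bounded, compactly supported density. We write $Z:=\mu(\R^3)$.
\end{itemize}
\medskip

Our aim is to find the exact behaviour of each orbital at infinity. If \eqref{eq:HF} were a local Schr\"odinger equation, $\varphi_i$ would decay at the rate $\sqrt{-\varepsilon_i}$. Handy, Marron and Silverstone \cite{HMS} argued that the non-local term $M\Phi$ changes this: \emph{all orbitals decay at the rate of the highest one}, except in atoms with only $s$-electrons. We write $x=r\omega$ with $\omega\in\Sp$, and set
\begin{equation}\label{eq:h}
k_i:=\sqrt{-\varepsilon_i},\quad k:=\min_i k_i,\quad z:=Z-N+1,\quad \beta:=\frac{z}{2k},\quad h(r):=r^{\beta-1}e^{-kr}.
\end{equation}
An index $j$ is called \emph{top} if $k_j=k$, and \emph{inner} otherwise. The transition dipoles are $d_{ij}:=\int x\,\varphi_i\varphi_j\dd x\in\R^3$. For a bounded open set $\Omega$, let $C_0^\infty(\overline\Omega)$ be the Fr\'echet space of real smooth functions on $\R^3$ supported in $\overline\Omega$. A property is \emph{generic} if it holds outside a set of the first Baire category.

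The first theorem concerns molecules.

\begin{theorem}\label{th:mol}
Let \textup{(A1)} hold.
\begin{itemize}
\item[(a)] For every solution of \eqref{eq:HF} there are functions $a_j\in C^\infty(\Sp)$ such that, as $r\to\infty$,
\begin{align}
\varphi_j(r\omega)&=h(r)\big(a_j(\omega)+O(r^{-1})\big), && j\text{ top},\label{eq:top}\\
\varphi_i(r\omega)&=\frac{h(r)}{r^2}\bigg(\frac{1}{k_i^2-k^2}\sum_{j\ \mathrm{top}}(d_{ij}\cdot\omega)\,a_j(\omega)+O(r^{-1})\bigg), && i\text{ inner}.\label{eq:inner}
\end{align}
\item[(b)] Let $\Omega$ be any open ball in which $V$ is smooth. For generic $W\in C_0^\infty(\overline\Omega)$, every solution of \eqref{eq:HF} with the potential $V+W$ satisfies, after relabelling,
\[
\varepsilon_1<\dots<\varepsilon_n,\qquad a_n\not\equiv0,\qquad d_{in}\neq0\quad\text{for all } i<n .
\]
In particular, there are constants $c_1,\dots,c_n>0$ such that
\[
\|\varphi_n(r\,\cdot)\|_{L^2(\Sp)}\sim c_n\,r^{\beta-1}e^{-kr},\qquad
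\|\varphi_i(r\,\cdot)\|_{L^2(\Sp)}\sim c_i\,r^{\beta-3}e^{-kr},\quad i<n .
\]
\end{itemize}
\end{theorem}

Here $f\sim g$ means that $f/g\to1$ as $r\to\infty$. The interaction is not assumed to be weak, and neutral systems and excited solutions are included. The perturbation adds the neutral density $\Delta W/4\pi$ to $\mu$, so it preserves (A1) and $Z$. If a nucleus is extended and has a smooth positive density, we may place $\overline\Omega$ inside it. A small $W$ then only redistributes the charge of that nucleus and leaves the outside field unchanged.

The law of \cite{HMS} is a standard statement of quantum chemistry. It was refined by Handler, Smith and Silverstone \cite{HSS}, Dzuba, Flambaum and Silvestrov \cite{DFS}, and Ishida and Ohno \cite{IO}. It is used in the construction of pseudopotentials \cite{TN} and in the theory of exchange-assisted tunnelling \cite{Fl,KF}, where one also finds the formal version of \eqref{eq:inner}. These derivations match asymptotic terms and presuppose that the leading coefficients are not zero. The rigorous results known to us are upper bounds. Lieb and Simon \cite{LS} proved that $\Phi=O(e^{-br})$ for every $b<k$; see Jeon and Jin \cite[Section 6]{JJ} for a recent bound for general interactions. Lower bounds are available for the density of the linear many-electron problem \cite{FHHS}, but we know of none for the individual orbitals in \eqref{eq:HF} when $n\ge2$. The difficulty is that orbitals change sign, and that $a_j$ and $d_{ij}$ depend on the whole solution of a non-linear system. They cannot be determined from the equations near infinity.

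Part (a) is proved in Section \ref{sec:asym} by positivity of the free resolvent, a barrier and a bootstrap. The main work lies in part (b). We use the transversality scheme of Smale \cite{Smale} and Uhlenbeck \cite{Uhl}. A single scalar function $W$ has to control $n$ coupled orbitals, and the obstruction is a solution of the linearised equations which does not change the density in $\Omega$. Quadratic relations of this kind between solutions of linear equations were excluded generically, in other settings, by Wendl \cite{Wendl} and by Greilhuber and Kepplinger \cite{GK}. In Section \ref{sec:lin} we show that the obstruction is absent whenever the potential is analytic and satisfies no algebraic differential equation on some open subset of $\Omega$. The proof treats the potential as the input of a control system and uses Lie brackets, in the spirit of the universal inputs of Sussmann \cite{Suss}. The genericity statements follow in Section \ref{sec:gen}.

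The second part of our results concerns atoms, the original setting of \cite{HMS}. Here many dipoles vanish by symmetry, and the powers of $r$ are different. Let $Y_{\ell m}$ be the real orthonormal spherical harmonics.

\medskip
\begin{itemize}
\item[\bfseries(A2)] The potential $V$ is radial.
\end{itemize}
\medskip

Under (A2) a solution is called \emph{spherical} if its orbitals fill subshells $a=1,\dots,p$:
\[
\varphi_{am}(r\omega)=r^{-1}u_a(r)Y_{\ell_am}(\omega),\qquad \varepsilon_{am}=\varepsilon_a,\qquad |m|\le\ell_a .
\]
Suppose that there is only one top subshell $H$ and that not all $\ell_a$ are zero. Let $\ell_*$ be the smallest positive $\ell_a$. We put $\nu_H:=0$ and, for $a\neq H$,
\begin{equation}\label{eq:nu}
\nu_a:=\begin{cases}|\ell_a-\ell_H|+1,&\ell_a\neq\ell_H,\\ 3,&\ell_a=\ell_H>0,\\ 2\ell_*+2,&\ell_a=\ell_H=0.\end{cases}
\end{equation}
The precise form of the prediction, see \cite{HMS,HSS,IO} and the summary in \cite[Appendix]{Cinal}, is
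\begin{equation}\label{eq:HMS}
u_a(r)\sim c_a\,r^{\beta-\nu_a}e^{-kr}\quad\text{with } c_a\neq0,\qquad a=1,\dots,p .
\end{equation}

\begin{theorem}\label{th:atom}
Let \textup{(A1)} and \textup{(A2)} hold, and let $\Omega=\{r_1<|x|<r_2\}$, $0<r_1<r_2<\infty$, be any shell in which $V$ is smooth. For generic $W$ among the radial functions in $C_0^\infty(\overline\Omega)$, every spherical solution with the potential $V+W$ has pairwise distinct $\varepsilon_a$, and it satisfies \eqref{eq:HMS} unless all $\ell_a$ are zero.
\end{theorem}

The ratios $c_a/c_H$ are given in Proposition \ref{prop:sph}. The third theorem treats two sequences of Coulomb ions and shows that the word ``generic'' cannot be omitted. A \emph{ground state} is a minimiser of the Hartree--Fock energy over all $N$-electron Slater determinants with spin, without any restriction on reality or symmetry.

\begin{theorem}\label{th:ex}
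Let $q=2$.
\begin{itemize}
\item[(a)] Let $V=-Z/|x|$ with $Z$ large enough. For $N=10$ the ground state is a spherical solution with the configuration $1s^22s^22p^6$, and it satisfies \eqref{eq:HMS}. For $N=12$ the spherical solution which continues the hydrogenic configuration $1s^22s^22p^63s^2$ satisfies \eqref{eq:HMS} as well.
\item[(b)] There is a radial $W\in C_c^\infty(\R^3\setminus\{0\})$ such that for $V=-12/|x|+W$ and $N=12$ the ground state is a spherical solution with the configuration $1s^22s^22p^63s^2$, and its orbitals $1s$, $2s$, $2p$ are $O(e^{-br})$ for some $b>k$.
\end{itemize}
\end{theorem}

Thus atoms with only $s$-electrons are not the only exceptions to the law. Theorem \ref{th:ex} is proved in Section \ref{sec:app}. We do not decide whether a given neutral atom with the pure Coulomb potential is exceptional. Proposition \ref{prop:sph} reduces that question to the non-vanishing of finitely many numbers.

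\section{Pointwise asymptotics of orbitals}\label{sec:asym}

\subsection{Linear systems with a Coulomb tail}
We begin with a rough bound. Its proof uses the iteration of resolvents from Jakubowski, Kaleta and Szczypkowski \cite[Section 4]{JKS}.

\begin{lemma}\label{lem:rough}
Let $\Psi\in H^2(\R^3;\R^m)$ and $k_i\ge\kappa>0$. Assume that
\[
|(-\Delta+k_i^2)\psi_i|\le U_0|\Psi|+ce^{-\kappa r},\qquad i=1,\dots,m,
\]
where $0\le U_0\in L^2_{\rm loc}$ tends to zero at infinity. Then $\Psi=O(e^{-br})$ for every $b\in(0,\kappa)$.
\end{lemma}

\begin{proof}
The kernel of $G_\lambda=(-\Delta+\lambda)^{-1}$ is positive and decreases in $\lambda$. Put $\eta=\kappa^2-b^2$. The bounded function $u=\sum_i|\psi_i|$ satisfies $u\le G_{\kappa^2}(f+\eta u)$ for some $0\le f\in L^2$ which is $O(e^{-\kappa r})$ at infinity. We iterate this inequality. Since $\|(\eta G_{\kappa^2})^ju\|_\infty\le(\eta/\kappa^2)^j\|u\|_\infty\to0$, we get
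$u\le\sum_{j\ge1}\eta^{j-1}G_{\kappa^2}^jf=G_{b^2}f=O(e^{-br})$.
\end{proof}

Let now $E=\diag(-k_i^2)$ be negative definite, let $z\in\R$, and define $k,\beta,h$ by \eqref{eq:h}. Primes denote derivatives in $r$. A computation gives
\begin{equation}\label{eq:conj}
\Big(-\Delta-\frac zr+k^2\Big)(hw)=h\Big(-w''+2\Big(k-\frac\beta r\Big)w'-\frac{\Delta_{\Sp}+\beta(\beta-1)}{r^2}\,w\Big).
\end{equation}
If $w$ and $g$ are bounded on a half-line and $-w''+2(k-\beta/r)w'=g$, then
\begin{equation}\label{eq:wprime}
w'(r)=\int_r^\infty(s/r)^{2\beta}e^{-2k(s-r)}g(s)\dd s,
\end{equation}
because the two sides can differ only by a multiple of $r^{-2\beta}e^{2kr}$.

\begin{lemma}\label{lem:barrier}
Let $\cH=-\Delta-z/r-E-B$, where $B$ is a matrix function with $|B|\le c_0r^{-2}$ for $r\ge R_0$. Fix a top index $j$ and a spherical harmonic $Y$. There are $R_1$ and $c$ with the following property. If $R\ge R_1$, $\Psi\in H^2(\{r>R\};\R^n)$ and
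\[
|\Psi|\le Kh\quad\text{for } r=R,\qquad |\cH\Psi|\le Kr^{-3/2}h\quad\text{for } r>R,
\]
then $|\Psi|\le cKh$ for $r\ge R$, and there is a number $\fa(\Psi)$ such that
\begin{equation}\label{eq:amp}
\Big|\frac1{h(r)}\int_{\Sp}\psi_j(r\omega)Y(\omega)\dd\omega-\fa(\Psi)\Big|\le cKr^{-1/2},\qquad r\ge R .
\end{equation}
The constants $R_1$ and $c$ are uniform as long as $c_0$, $R_0$, $|z|$, $k$ and $1/k$ stay bounded.
\end{lemma}

\begin{proof}
Let $\mathcal L=-\Delta+k^2-z/r-c_0r^{-2}$. Kato's inequality gives $\mathcal L|\Psi|\le Kr^{-3/2}h$. By \eqref{eq:conj}, the function $h_1=(1-r^{-1/2})h$ satisfies $\mathcal Lh_1=(kr^{-3/2}+O(r^{-2}))h$. Choose $R_1\ge R_0\vee4$ so that for $r\ge R_1$ we have $\mathcal Lh_1\ge\frac k2r^{-3/2}h$, $|\beta|/r\le k/2$, and the potential of $\mathcal L$ is positive. Since $\Psi$ tends to zero at infinity, the maximum principle yields $|\Psi|\le2K(1+1/k)h_1$.

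The function $w(r)=h(r)^{-1}\int\psi_j(r\omega)Y(\omega)\dd\omega$ is therefore bounded by $cK$. By \eqref{eq:conj} it satisfies \eqref{eq:wprime} with $|g|\le cKr^{-3/2}$. Integration of $w'$ gives \eqref{eq:amp}.
\end{proof}

\subsection{General solutions}
Let $J^\alpha$ denote products of the rotation fields $x_i\partial_j-x_j\partial_i$. We write $f\in\sR^m$ if $f$ is smooth for large $r$ and all derivatives $\partial_r^lJ^\alpha f$ are $O(r^{-m})$.

Suppose that $i$ is inner, $w\in\sR^0$ and $-w''+2kw'+(k_i^2-k^2)w=f$. The characteristic roots $k\pm k_i$ have opposite signs. So on each ray $w$ is the sum of the convolution of $f$ with an exponentially decaying kernel and a bounded multiple of $e^{-(k_i-k)r}$. The same applies to $\partial_r^lJ^\alpha w$. For $m\ge0$ and $\sigma\in C^\infty(\Sp)$ this gives
\begin{equation}\label{eq:ode}
f\in\sR^m\ \Longrightarrow\ w\in\sR^m,\qquad
f-\frac{\sigma(\omega)}{r^m}\in\sR^{m+1}\ \Longrightarrow\ w-\frac{\sigma(\omega)}{(k_i^2-k^2)r^m}\in\sR^{m+1}.
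\end{equation}

\begin{proposition}\label{prop:asym}
Under \textup{(A1)}, every solution satisfies \eqref{eq:top} and \eqref{eq:inner}. If $a_j\equiv0$ for all top $j$, then $\Phi=O(r^{-2}h)$.
\end{proposition}

\begin{proof}
The matrix $M$ is bounded and tends to zero at infinity, so $\Phi=O(e^{-br})$ for $b<k$ by Lemma \ref{lem:rough}. Interior estimates for \eqref{eq:HF} and for $\Delta M=-4\pi\Phi\Phi^\top$ give the same bound for all derivatives of $\Phi$ at large $r$. Hence the multipole expansion of $M$ can be differentiated term by term, and
\[
M_{ij}-\delta_{ij}r^{-1}-(d_{ij}\cdot\omega)r^{-2}\in\sR^3,\qquad B:=M-V-q\tr M-z/r\in\sR^2 .
\]
With this $B$ the equations read $\cH\Phi=0$. Moreover, $\cH J^\alpha\Phi$ is a combination of angular derivatives of $\Phi$ of lower order, with coefficients in $\sR^2$. Lemma \ref{lem:barrier} and induction give $J^\alpha\Phi=O(h)$ for all $\alpha$. By interior estimates the derivatives of $J^\alpha\Phi$ are $O(h)$ too. Thus $w:=\Phi/h\in\sR^0$, and \eqref{eq:conj} gives
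\begin{equation}\label{eq:w}
-w_i''+2kw_i'+(k_i^2-k^2)w_i=\frac{2\beta}rw_i'+g_i,\qquad g:=\frac{\Delta_{\Sp}+\beta(\beta-1)}{r^2}\,w+Bw\in\sR^2 .
\end{equation}

For top $j$ we obtain $w_j'\in\sR^2$ from \eqref{eq:wprime} and \eqref{eq:w}. So $w_j-a_j\in\sR^1$ for some $a_j\in C^\infty(\Sp)$, which is \eqref{eq:top}. For inner $i$, two applications of \eqref{eq:ode} give first $w_i\in\sR^1$ and then $w_i\in\sR^2$. The right-hand side of the equation for $w_i$ now equals $r^{-2}\sum_{j\ \rm top}(d_{ij}\cdot\omega)a_j$ modulo $\sR^3$, and \eqref{eq:inner} follows from \eqref{eq:ode}. Finally, if all $a_j$ vanish, then $w\in\sR^1$ and $g\in\sR^3$. By \eqref{eq:wprime} the top components are then in $\sR^2$ as well.
\end{proof}

\subsection{Spherical solutions}
Let $P_\ell$ be the Legendre polynomials and write
\[
P_{\ell_a}P_{\ell_b}=\sum_Lg^L_{ab}P_L .
\]
We have $g^L_{ab}>0$ if $|\ell_a-\ell_b|\le L\le\ell_a+\ell_b$ and $\ell_a+\ell_b+L$ is even, and $g^L_{ab}=0$ otherwise. For a spherical solution the addition theorem gives $(M\Phi)_{am}=r^{-1}Y_{\ell_am}\sum_b\kappa_{ab}u_b$, where
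\begin{equation}\label{eq:kappa}
\kappa_{ab}(r)=\sum_L\frac{2\ell_b+1}{2L+1}\,g^L_{ab}\int_0^\infty\frac{(r\wedge s)^L}{(r\vee s)^{L+1}}\,u_a(s)u_b(s)\dd s .
\end{equation}
Up to an error which is $O(e^{-kr})$ together with its derivatives, the integral equals $m^L_{ab}r^{-L-1}$, with
\[
m^L_{ab}:=\int_0^\infty s^Lu_a(s)u_b(s)\dd s .
\]

\begin{proposition}\label{prop:sph}
Let \textup{(A1)} and \textup{(A2)} hold. Consider a spherical solution with only one top subshell $H$ and with some $\ell_a>0$. Then $u_a(r)=r^{\beta-\nu_a}e^{-kr}(c_a+O(r^{-1}))$ for all $a$. For $a\ne H$ we have
\[
c_a=\frac{(2\ell_H+1)\,g^L_{aH}\,m^L_{aH}}{(2L+1)(\varepsilon_H-\varepsilon_a)}\,c_H,\qquad L=\nu_a-1,
\]
in the first two cases of \eqref{eq:nu}, while in the third case
\[
c_a=\frac{c_H}{(2\ell_*+1)(\varepsilon_H-\varepsilon_a)}\sum_{b:\ \ell_b=\ell_*}\frac{m^{\ell_*}_{ab}\,m^{\ell_*}_{bH}}{\varepsilon_H-\varepsilon_b}.
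\]
\end{proposition}

\begin{proof}
Put $w_a=u_a/(rh)$. We already know that $w_a\in\sR^0$ and $w_H-c_H\in\sR^1$ for a constant $c_H$. Equation \eqref{eq:w} takes the form
\begin{equation}\label{eq:wa}
-w_a''+2kw_a'+(\varepsilon_H-\varepsilon_a)w_a=\frac{2\beta}rw_a'+f_aw_a+\sum_{b\neq a}\kappa_{ab}w_b,\qquad f_a\in\sR^2 .
\end{equation}
For $a\ne b$ the monopole does not contribute to the expansion of $\kappa_{ab}$, by orthogonality. Hence $\kappa_{ab}\in\sR^{L_{ab}+1}$, where $L_{ab}$ is the least positive $L$ with $g^L_{ab}>0$. It equals $|\ell_a-\ell_b|$ if $\ell_a\neq\ell_b$, it equals $2$ if $\ell_a=\ell_b>0$, and it is infinite if $\ell_a=\ell_b=0$. We claim that
\begin{equation}\label{eq:min}
\nu_a=\min_{b\neq a}\,(\nu_b+L_{ab}+1),\qquad a\neq H .
\end{equation}
In the first two cases of \eqref{eq:nu}, $b=H$ gives $\nu_a$, and every other $b$ gives at least $(|\ell_a-\ell_H|+2)\vee4>\nu_a$. In the third case only subshells with $\ell_b>0$ matter. They give $2\ell_b+2$, so the minimum is attained exactly when $\ell_b=\ell_*$.

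By \eqref{eq:ode}, \eqref{eq:wa}, \eqref{eq:min} and induction on $m$, we have $w_a\in\sR^{m\wedge\nu_a}$ for all $a$ and $m$. Thus $w_a\in\sR^{\nu_a}$. Modulo $\sR^{\nu_a+1}$, only the minimising $b$ remain on the right of \eqref{eq:wa}. The second implication in \eqref{eq:ode} gives the assertion in the first two cases, and then in the third.
\end{proof}

\section{Linearised equations with transcendental potentials}\label{sec:lin}

In this section and the next one we treat two cases in parallel. In the \emph{general case} $\Omega$ is a ball and $\cW=C_0^\infty(\overline\Omega)$. In the \emph{spherical case} $\Omega$ is a shell, $\cW$ consists of the radial functions in $C_0^\infty(\overline\Omega)$, and $\ell_1,\dots,\ell_p$ are fixed. In both cases $V$ is smooth in $\Omega$.

In the spherical case let $\rho$ be the orthogonal representation of $O(3)$ on $\R^n$ by which the column $(Y_{\ell_am})$ transforms. \emph{All vector and matrix functions are then understood to be equivariant}, that is, $\Psi(gx)=\rho(g)\Psi(x)$ and $S(gx)=\rho(g)S(x)\rho(g)^{-1}$. The equivariant vectors are those of the form $(f_a(r)Y_{\ell_am})$. The constant equivariant matrices are $(A_{ab}\delta_{mm'})$ with $A_{ab}=0$ for $\ell_a\neq\ell_b$; we call such $(A_{ab})$ block diagonal.

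\subsection{Transcendental potentials and Jacobi fields}
A real analytic function on a ball in $\R^d$ is called \emph{transcendental} if the coordinates, the function itself and all its partial derivatives are algebraically independent over $\R$. This property is preserved by rotations, by addition of polynomials and by multiplication by non-zero constants. We call $W\in\cW$ \emph{good} if $V+W$ is transcendental on some ball in $\Omega$. In the spherical case we require instead that it is a transcendental function of $r$ on some subinterval of $(r_1,r_2)$.

\begin{lemma}\label{lem:dense}
Good functions are dense in $\cW$.
\end{lemma}

\begin{proof}
We first find a transcendental entire function. For a real entire $f$, consider the monomials of degree at most $m$ in $x$ and $(\partial^\alpha f)_{|\alpha|\le m}$. Their Gram determinant on the unit ball is a continuous polynomial in $f$. It is not identically zero, since the $m$-jets of $f$ at finitely many points can be prescribed freely. Thus it is non-zero on a dense open subset of the Fr\'echet space of real entire functions. Baire's theorem gives one $f$ which works for all $m$.

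Let $W\in\cW$ and $m\in\N$. Using a cut-off function, replace $V+W$ near a point of $\Omega$ by its Taylor polynomial of degree $m$. The change is small in $C^m$ if the neighbourhood is small. Then add a small multiple of a cut-off of $f$. In the spherical case do the same in the variable $r$.
\end{proof}

For the rest of this section we write $V$ in place of $V+W$. Given a solution $(\Phi,E)$, put $T:=q\tr M-M-E$. Then \eqref{eq:HF} becomes the local system
\begin{equation}\label{eq:local}
\Delta\Phi=(V+T)\Phi,\qquad \Delta T=4\pi\big(\Phi\Phi^\top-q|\Phi|^2\big).
\end{equation}
Let $\R^3_*$ be $\R^3$ without the point charges. A \emph{Jacobi field} is a pair $(X,S)\in H^2_{\rm loc}(\R^3_*)$, where $X$ is a vector and $S$ is a symmetric matrix, which solves the linearised system
\begin{equation}\label{eq:jacobi}
\Delta X=(V+T)X+S\Phi,\qquad \Delta S=4\pi\big(X\Phi^\top+\Phi X^\top-2q\,X\cdot\Phi\big).
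\end{equation}
No condition is imposed at infinity. System \eqref{eq:local} is invariant under $(\Phi,T)\mapsto(Q\Phi,QTQ^\top)$ for constant orthogonal $Q$. Hence $(A\Phi,[A,T])$ is a Jacobi field for every constant antisymmetric $A$. We call these fields \emph{trivial}.

\begin{proposition}\label{prop:rigid}
If $W$ is good, then every Jacobi field with $X\cdot\Phi=0$ in $\Omega$ is trivial.
\end{proposition}

We use two classical facts. First, a vector function $u\in H^2_{\rm loc}(\R^3_*)$ which locally satisfies $|\Delta u|\le c|u|$ and vanishes on a non-empty open set is zero \cite{Aron}. This applies to Jacobi fields and to differences of solutions of \eqref{eq:local}. Second, $\Phi,T,X,S$ are real analytic wherever $V$ is \cite{Morrey}.

\subsection{The general case}

\begin{lemma}\label{lem:algebra}
Let $V$ be transcendental on a ball $\Omega'\subset\R^3$. Let $U,\Theta$ be analytic vector functions on $\Omega'$ such that
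\[
\Delta U=VU+\mathsf b(\Theta)U,\qquad \Delta\Theta=\mathsf c(U),
\]
where the matrix $\mathsf b$ is linear in $\Theta$ and $\mathsf c$ is homogeneous quadratic. If a polynomial $F$ satisfies $F(U,\Theta)=0$ on $\Omega'$, then
\[
\nabla_UF\big(U(x),\Theta(x)\big)\cdot U(x')=0,\qquad x,x'\in\Omega' .
\]
\end{lemma}

\begin{proof}
Take any orthonormal coordinates $(t,y_1,y_2)$. Let $\cP$ be the ring of real polynomials in $y_1,y_2$ and in the components of indeterminates $U_\alpha,\dot U_\alpha,\Theta_\alpha,\dot\Theta_\alpha$, where $\alpha\in\N_0^2$. It carries the total derivatives $\partial_1,\partial_2$ in $y_1,y_2$. For $f\in\cP$, let $\bar f$ be the function obtained by substituting $\partial_y^\alpha U$, $\partial_y^\alpha\partial_tU$, $\partial_y^\alpha\Theta$, $\partial_y^\alpha\partial_t\Theta$. Let $\cI=\{f:\bar f=0\}$.

A derivation of $\cP$ which annihilates $y_1,y_2$ and commutes with $\partial_1,\partial_2$ is determined by its values on $U,\dot U,\Theta,\dot\Theta$. We list only the non-zero values. Put $L=-\partial_1^2-\partial_2^2+\mathsf b(\Theta)$. For a polynomial $w(y)$ define
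\begin{gather*}
D_-:\ U\mapsto\dot U,\qquad D_0:\ \Theta\mapsto\dot\Theta,\ \ \dot\Theta\mapsto-(\partial_1^2+\partial_2^2)\Theta,\\
D_+:\ \dot U\mapsto LU,\ \ \dot\Theta\mapsto\mathsf c(U),\qquad K_w:\ \dot U\mapsto wU,
\end{gather*}
and let $D=D_-+D_0+D_+$. By the Leibniz rule, $K_wf=\sum_\alpha(\partial^\alpha w)K^\alpha f$, where the derivations $K^\alpha$ do not depend on $w$ and the sum is finite. The equations for $U$ and $\Theta$ give
\begin{equation}\label{eq:dt}
\partial_t\bar f=\overline{Df}+\sum_\alpha\overline{K^\alpha f}\;\partial_y^\alpha V .
\end{equation}

\smallskip
\noindent\emph{Step 1: $\cI$ is invariant under $D$ and all $K_w$.}
By \eqref{eq:dt} it suffices to show that $K^\alpha\cI\subset\cI$. Suppose that $\bar f=0$ and that some $\overline{K^\alpha f}$ is not zero. We work with quotients of analytic functions on $\Omega'$, which form a differential field for the two derivations $\partial_1,\partial_2$. Let $\cK_0$ be the differential subfield generated over $\R(y)$ by the finitely many components of $U,\partial_tU,\Theta,\partial_t\Theta$. Let $\cK_j$ be generated by $\cK_0$ and $V,\partial_tV,\dots,\partial_t^{j-1}V$. Then $\partial_t\cK_j\subset\cK_{j+1}$. Applying $\partial_t^j$ to \eqref{eq:dt}, we find
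\[
\sum_\alpha\overline{K^\alpha f}\;\partial_y^\alpha(\partial_t^jV)\in\cK_j,\qquad j\ge0 .
\]
So each $\cK_{j+1}$ is differentially algebraic over $\cK_j$. In characteristic zero such extensions do not change the differential transcendence degree \cite[Chapter II]{Kolchin}. Hence the number of differentially independent elements of $\cK_j$ over $\R(y)$ is bounded by the number of generators of $\cK_0$. But $V,\dots,\partial_t^{j-1}V$ are differentially independent, because $V$ is transcendental. This is a contradiction for large $j$.

\smallskip
\noindent\emph{Step 2: separation of the terms.}
The commutator $[K_w,D]$ preserves $\cI$ and acts by $U\mapsto wU$, $\dot U\mapsto-w\dot U$. Taking $w=1$, we see that $\cI$ is homogeneous for the grading in which $U_\alpha$ has degree $1$, $\dot U_\alpha$ has degree $-1$, and the other variables have degree $0$. The derivations $D_-,D_0,D_+$ have degrees $-2,0,2$. So each of them preserves $\cI$.

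Let $\cP_0$ be the subring without dotted variables. Let $A$ be a matrix differential operator in $y$ whose coefficients are polynomials in $y$ and the $\Theta_\alpha$. Denote by $H_A$ the derivation $U\mapsto AU$ of $\cP_0$. Since $[H_A,H_{A'}]=H_{[A',A]}$, the operators $A$ for which $H_A$ preserves $\cI\cap\cP_0$ form a Lie algebra $\mathfrak g$. On $\cP_0$ we have $[K_w,D]=H_w$ and $D_+D_-=H_L$. Therefore $\mathfrak g$ contains $L$ and all polynomials $w$.

\smallskip
\noindent\emph{Step 3: $\mathfrak g$ contains all powers of $\partial:=\partial_1$.}
For $w=w(y_1)$ we have $[L,w]=-2w'\partial-w''$, so $y_1^j\partial\in\mathfrak g$ for all $j\ge0$. The operator
\[
(\ad_{y_1\partial})^2-\ad_{y_1\partial}-\ad_{y_1^2\partial}\ad_\partial
\]
preserves $\mathfrak g$. It annihilates $\partial_2^2$ and every multiplication operator, in particular $\mathsf b(\Theta)$, and it maps $\partial^2$ to $6\partial^2$. Applying it to $L$, we get $\partial^2\in\mathfrak g$. The identity $[\partial^2,[\partial^j,y_1^2\partial]]=4j\,\partial^{j+1}$ then gives $\partial^j\in\mathfrak g$ for all $j$.

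Since $F\in\cI\cap\cP_0$, it follows that $\nabla_UF(U,\Theta)\cdot\partial^jU=0$ for all $j\ge0$. The direction of $y_1$ was arbitrary. Analyticity of $U$ on the segment from $x$ to $x'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid} in the general case]
Let $\Omega'\subset\Omega$ be a ball on which $V$ is transcendental. Lemma \ref{lem:algebra} applies with $U=(\Phi,X)$ and $\Theta=(T,S)$.

We first show that $\cN:=\{c\in\R^n: c\cdot\Phi=0\text{ on }\Omega'\}$ is trivial. For $c\in\cN$, \eqref{eq:local} gives $c\cdot T\Phi=0$, and the lemma improves this to $c\cdot T(x)\Phi(x')=0$. Thus $T(x)\cN\subset\cN$ on $\Omega'$. Let $Q=-1$ on $\cN$ and $Q=1$ on $\cN^\perp$. The solutions $(\Phi,T)$ and $(Q\Phi,QTQ)$ of \eqref{eq:local} agree on $\Omega'$, hence everywhere. As the orbitals are orthonormal, $Q=1$. So the values of $\Phi$ on $\Omega'$ span $\R^n$.

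The lemma with $F=X\cdot\Phi$ gives $X(x)\cdot\Phi(x')+\Phi(x)\cdot X(x')=0$. By the spanning property, $X=A\Phi$ on $\Omega'$ with a constant antisymmetric $A$. After subtracting the corresponding trivial field we have $X=0$ on $\Omega'$, and so $S\Phi=0$ there. The lemma now gives $S(x)\Phi(x')=0$, that is, $S=0$ on $\Omega'$. By unique continuation $(X,S)=0$.
\end{proof}

\subsection{The spherical case}
A radial potential satisfies first order equations in $\R^3$, so Lemma \ref{lem:algebra} cannot be used. The multipole structure of the exchange term takes the place of the tangential variables.

Put $v_a=\sqrt{(2\ell_a+1)/4\pi}\,u_a$, so that $\varphi_{a0}=r^{-1}v_aP_{\ell_a}(\cos\theta)$, and write $T_{a0,b0}=\sum_LT^L_{ab}(r)P_L(\cos\theta)$. By the Clebsch--Gordan decomposition, the part of degree $L$ of the $(a,b)$ block of an equivariant matrix function is a radial multiple of the part of degree $L$ of $(Y_{\ell_am}Y_{\ell_bm'})$. Hence $T^L_{ab}=0$ unless $g^L_{ab}>0$, and the symmetric $p\times p$ matrices $T^L$ determine $T$. The same is true of $S$. We let $L$ range over $0\le L\le 2\max\ell_a+1$ and define $O^L,I^L$ by
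\[
T^L=r^LO^L+r^{-L-1}I^L,\qquad (T^L)'=Lr^{L-1}O^L-(L+1)r^{-L-2}I^L .
\]
Evaluating the first equation in \eqref{eq:local} on the polar axis, we obtain
\begin{equation}\label{eq:radial}
\begin{gathered}
v''=\Big(V+\frac\Lambda{r^2}+\sum_L\big(r^LO^L+r^{-L-1}I^L\big)\Big)v,\\
(O^L)'=r^{-L-1}C^L(v),\qquad (I^L)'=-r^LC^L(v),
\end{gathered}
\end{equation}
where $\Lambda=\diag(\ell_a(\ell_a+1))$ and
\[
C^L(v)_{ab}=\frac{4\pi}{2L+1}\big(g^L_{ab}v_av_b-q\,\delta_{L0}\delta_{ab}|v|^2\big).
\]
A Jacobi field gives a solution $(\delta v,\delta O^L,\delta I^L)$ of the linearisation of \eqref{eq:radial}, and $X\cdot\Phi=r^{-2}v\cdot\delta v$.

\begin{proof}[Proof of Proposition \ref{prop:rigid} in the spherical case]
We work on a subinterval of $(r_1,r_2)$ on which $V$ is transcendental. All functions below are analytic there.

\smallskip
\noindent\emph{Step 1: invariance.}
Let $\cP$ be the ring of polynomials in $r^{\pm1}$, in $v,\dot v$, and in the independent entries of $O^L,I^L$. For $f\in\cP$, let $\bar f$ be its value on the solution, with $\dot v=v'$, and let $\delta f$ be its derivative in the direction of the Jacobi field. Put $\cI=\{f:\bar f=0\}$ and $\cJ=\{f:\delta f=0\}$. Both are modules over $\R[r^{\pm1}]$. Define the derivations
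\begin{gather*}
K:\ \dot v\mapsto v,\qquad D_-:\ v\mapsto\dot v,\\
D_L^o:\ \dot v\mapsto O^Lv,\ \ I^L\mapsto-C^L(v),\qquad
D_L^i:\ \dot v\mapsto(I^L+\delta_{L1}\Lambda)v,\ \ O^L\mapsto C^L(v),
\end{gather*}
and let $D=D_-+\partial_r+\sum_L(r^LD_L^o+r^{-L-1}D_L^i)$. By \eqref{eq:radial},
\[
(\bar f)'=\overline{Df}+V\,\overline{Kf},\qquad(\delta f)'=\delta(Df)+V\,\delta(Kf).
\]
Suppose that $K$ fails to preserve $\cI$ or $\cJ$. Then $V$ belongs to the field generated by $r$, $v$, $v'$, $O^L$, $I^L$ and their variations. This finitely generated field is then closed under differentiation and contains all derivatives of $V$, which is impossible. So $K$ and $D$ preserve $\cI$ and $\cJ$.

The commutator $[K,D]$ acts by $v\mapsto v$, $\dot v\mapsto-\dot v$. As before, it follows that $D_-$, $\partial_r$ and the sum over $L$ preserve $\cI$ and $\cJ$ separately. Invariance under $r\partial_r$ shows that both modules are also graded by the power of $r$. Hence every $D_L^o$ and every $D_L^i$ preserves them.

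Below we use $\Gamma(r,\xi):=\sum_bv_b(r)^2P_{\ell_b}(\xi)$. This analytic function is not zero, since $\Gamma(r,1)=|v|^2$ and $v$ is a non-zero solution of a linear differential system.

\smallskip
\noindent\emph{Step 2: the $v_a$ are linearly independent on the interval.}
Let $\cN=\{c\in\R^p:c\cdot v\in\cI\}$ and $c\in\cN$. Applying $D_L^oD_-$, $D_L^iD_-$ and $D_L^iD_L^oD_-$ to $c\cdot v$, we get
\begin{equation}\label{eq:three}
c\cdot O^Lv=0,\qquad c\cdot(I^L+\delta_{L1}\Lambda)v=0,\qquad c\cdot C^L(v)v=0 .
\end{equation}
The last identity says that $\sum_{a,b}g^L_{ab}c_av_av_b^2=0$. Multiplying by $P_L(\xi)$ and summing over $L$, we obtain $\Gamma\sum_ac_av_aP_{\ell_a}=0$. Hence $\sum_{a:\,\ell_a=\ell}c_av_a=0$ for each $\ell$. Thus $\cN$ splits into blocks, $\Lambda\cN\subset\cN$, and $C^L(v)c$ is a multiple of $c$. By \eqref{eq:radial} the vectors $O^Lc$ and $I^Lc$ are constant modulo $\cN$, and by \eqref{eq:three} they lie in $\cN$.

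The reflection $Q$ equal to $-1$ on $\cN$ and to $1$ on $\cN^\perp$ is block diagonal, so $(Qv,QO^LQ,QI^LQ)$ solves \eqref{eq:radial}. It agrees with $(v,O^L,I^L)$ on the interval, hence on $(0,\infty)$. Orthonormality within each block gives $\cN=\{0\}$.

\smallskip
\noindent\emph{Step 3: $\delta v=Av$ with a constant $A$.}
By assumption $|v|^2\in\cJ$. Hence $|v|^4\in\cJ$ and $2v\cdot C^L(v)v=D_L^iD_L^oD_-|v|^2\in\cJ$. Therefore $\sum_{a,b}g^L_{ab}v_a^2v_b^2\in\cJ$ for all $L$, which means that $\delta(\Gamma^2)=0$. So $\delta\Gamma=0$.

Fix $\ell$, and let $\mathsf v$ and $\mathsf O$ be the $\ell$-blocks of $v$ and of the block diagonal matrix $O^0$. We have just shown that $|\mathsf v|^2\in\cJ$. Repeated application of $D_0^oD_-$ gives
\begin{equation}\label{eq:moments}
\delta(\mathsf v\cdot\mathsf O^j\mathsf v)=0,\qquad j\ge0 .
\end{equation}
By \eqref{eq:radial}, $\mathsf O'$ is the sum of a positive multiple of $\mathsf v\mathsf v^\top$ and a scalar. Pass to a subinterval on which the eigenvalues $\lambda_i$ of $\mathsf O$ have constant multiplicities, and let $\Pi_i$ be the eigenprojections. If $\Pi_i\mathsf v\equiv0$, then $\Pi_j\mathsf O'\Pi_i=0$ for $j\neq i$, so $\Pi_i$ is constant. This contradicts Step 2. After shrinking the interval we may thus assume that no $\Pi_i\mathsf v$ vanishes anywhere. The identity $\Pi_i\mathsf O'\Pi_i=\lambda_i'\Pi_i$ then forces $\Pi_i$ to have rank one.

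So $\mathsf O$ has simple spectrum, with unit eigenvectors $e_i$ such that $e_i\cdot\mathsf v\neq0$. We have $\mathsf v\cdot\mathsf O^j\mathsf v=\sum_i\lambda_i^j(e_i\cdot\mathsf v)^2$. Hence \eqref{eq:moments} and Hermite interpolation give $\delta\lambda_i=0$ and $\delta(e_i\cdot\mathsf v)=0$. Define the antisymmetric matrix $A(r)$ by $\delta e_i=Ae_i$. Then
\[
\delta\mathsf v=A\mathsf v,\qquad\delta\mathsf O=[A,\mathsf O].
\]
The first identity, $\delta|v|^2=0$ and the linearisation of \eqref{eq:radial} give $(\delta\mathsf O)'=[A,\mathsf O']$. Differentiating the second identity, we get $[A',\mathsf O]=0$. An antisymmetric matrix which commutes with $\mathsf O$ is zero, so $A$ is constant. We do this for every $\ell$.

\smallskip
\noindent\emph{Step 4: conclusion.}
After subtracting a trivial field we have $\delta v=0$ on an interval, and so $\delta O^L$ and $\delta I^L$ are constant there. Step 1 applies to the new field, and now $v_a\in\cJ$ for all $a$. Applying $D_L^oD_-$ and $D_L^iD_-$, we get $(\delta O^L)v=(\delta I^L)v=0$. By Step 2, $\delta O^L=\delta I^L=0$. Thus $(X,S)$ vanishes on a shell, and therefore everywhere.
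\end{proof}

\section{Generic non-vanishing of the coefficients}\label{sec:gen}

\subsection{Branches of solutions}
We now write the potential as $V+W$ again. Fix $s=3$ in the general case and $s=2\max\ell_a+3$ in the spherical case. Let $H^2_s$ and $L^2_s$ consist of the $\R^n$-valued $\Psi$ for which $(1+|x|^2)^{s/2}\Psi$ belongs to $H^2$ and $L^2$, respectively. Let $\mathfrak S$ be the space of constant symmetric matrices, and let $\mathfrak E$ be the space of constant matrices with diagonal symmetric part. These two spaces have the same dimension. We put $\cX=H^2_s\times\mathfrak E$ and $\cY=L^2_s\times\mathfrak S$, and define $G=(G_1,G_2):\cW\times\cX\to\cY$ by
\[
G(W,\Phi,E)=\Big((-\Delta+V+W+q\tr M-M-E)\Phi,\ \int\Phi\Phi^\top\dd x-1\Big).
\]
By Hardy's inequality $G$ is a continuous polynomial map, even when $\cW$ is completed in the supremum norm. We consider only those $E$ which have negative diagonal. At a zero of $G$, multiplying $G_1=0$ by $\Phi^\top$ and integrating shows that $E$ is symmetric, hence diagonal. Since solutions decay exponentially, the zeros of $G$ are exactly the solutions, or the spherical solutions, with the potential $V+W$.

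Write $N_\Psi=(\Psi\Phi^\top+\Phi\Psi^\top)*|\cdot|^{-1}$ and $\cH=-\Delta+V+W+T$. Then
\begin{equation}\label{eq:DG}
DG_1(\dot W,\Psi,\dot E)=\cH\Psi+(q\tr N_\Psi-N_\Psi+\dot W-\dot E)\Phi .
\end{equation}
Let $\cA:\cX\to\cY$ be the derivative of $G$ in $(\Phi,E)$ at a zero. The operator $-\Delta-E:H^2_s\to L^2_s$ is invertible and the remaining terms are compact. So $\cA$ is Fredholm of index zero.

\begin{lemma}\label{lem:dual}
Let $G(W,\Phi,E)=0$ with $W$ good. Let $X\in L^2_{\rm loc}$ satisfy $|X||\Phi|\in L^1$, let $P$ be a symmetric matrix of harmonic polynomials, and let $C$ be a constant diagonal matrix. Assume that
\begin{equation}\label{eq:dual}
\int X\cdot DG_1(\dot W,\Psi,\dot E)\dd x+\int\Psi\cdot P\Phi\dd x+\tr(C\dot E)=0
\end{equation}
for all $\dot W\in\cW$, $\Psi\in C_c^\infty$ and $\dot E\in\mathfrak E$. Then $X$, $P$ and $C$ are zero.
\end{lemma}

\begin{proof}
Varying $\dot W$ gives $X\cdot\Phi=0$ in $\Omega$; in the spherical case we use that $X\cdot\Phi$ is radial. By Fubini's theorem, $\int X\cdot(q\tr N_\Psi-N_\Psi)\Phi\dd x$ is symmetric in $X$ and $\Psi$. Varying $\Psi$ therefore gives
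\[
\cH X+S\Phi=0,\qquad S:=q\tr N_X-N_X+P,
\]
in the sense of distributions. In the spherical case equivariant test functions suffice, because the left-hand side is equivariant. By elliptic regularity $(X,S)$ is a Jacobi field. Proposition \ref{prop:rigid} yields $(X,S)=(A\Phi,[A,T])$. Taking $\dot W=0$, $\Psi=0$ and $\dot E=A$ in \eqref{eq:dual}, we get $\int|A\Phi|^2\dd x=0$. Hence $A=0$, $X=0$ and $P=S=0$. Finally, \eqref{eq:dual} gives $C=0$.
\end{proof}

\begin{lemma}\label{lem:branch}
For generic $W\in\cW$, the operator $\cA$ is invertible at every zero of $G(W,\cdot)$.
\end{lemma}

\begin{proof}
At a zero with good $W$ the full derivative $DG$ is onto. Indeed, its range contains that of $\cA$, so it is closed. A pair $(X,P_0)\in L^2_{-s}\times\mathfrak S$ which annihilates the range satisfies \eqref{eq:dual} with $P=2P_0$ and $C=0$, so it is zero.

Let $\Sigma$ be the set of zeros at which $\cA$ is not invertible, and let $\pi$ be the projection onto $\cW$. Fredholm maps are locally proper \cite{Smale}. Applying this to $(\pi,G)$, we find for each zero a closed neighbourhood $\cU$ such that $\pi$ is proper on $G^{-1}(0)\cap\cU$. Countably many such sets cover $\Sigma$. It thus suffices to show that the closed set $\pi(\Sigma\cap\cU)$ has empty interior.

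Otherwise its interior contains a good $W_1$, by Lemma \ref{lem:dense}. The zeros in $\cU$ above $W_1$ form a compact set. So there is a finite-dimensional subspace $\cW_1\subset\cW$ such that the restriction of $G$ to $(W_1+\cW_1)\times\cX$ is a submersion at all of them. By properness the same holds at all its zeros in $\cU$ with $W$ near $W_1$. The zeros at which the restriction is a submersion form a smooth manifold of dimension $\dim\cW_1$. The points of $\Sigma$ on this manifold are critical points of $\pi$. By Sard's theorem $\pi(\Sigma\cap\cU)$ contains no neighbourhood of $W_1$ in $W_1+\cW_1$, a contradiction.
\end{proof}

By the implicit function theorem and separability, the zeros with invertible $\cA$ are covered by countably many smooth \emph{branches} $W\mapsto(\Phi_W,E_W)\in\cX$. Each is defined on an open subset of $\cW$, and $\cA$ is invertible along it. We fix one branch.

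\subsection{Orbital energies and multipole moments}
In the general case, let $\mathfrak m(W)$ be the vector formed by the $\varepsilon_i$ and the $d_{ij}$ with $i<j$. In the spherical case it is formed by the $\varepsilon_a$ and the $m^L_{ab}$ with $a<b$, $L\ge1$ and $g^L_{ab}>0$.

\begin{lemma}\label{lem:moments}
For every non-zero polynomial $F$, the set $\{W:F(\mathfrak m(W))=0\}$ is nowhere dense.
\end{lemma}

\begin{proof}
The set is closed in the domain of the branch. By Lemma \ref{lem:dense} it is enough to show that the differential of $\mathfrak m$ is onto at every good $W$. A non-trivial linear combination of the components of $\mathfrak m$ has the form
\[
f(\Phi,E)=\tr(C_1E)+\int\Phi\cdot P_1\Phi\dd x,
\]
where $C_1$ is diagonal, $P_1$ is a symmetric matrix of harmonic polynomials with $P_1(0)=0$, and $(C_1,P_1)\neq0$. By the choice of $s$, the function $f$ is smooth on $\cX$. Suppose that its differential along the branch vanishes at a good $W$. Represent the functional $Df\circ\cA^{-1}$ by $(X,P_0)\in L^2_{-s}\times\mathfrak S$. The derivative of the branch in the direction $\dot W$ is $-\cA^{-1}(\dot W\Phi,0)$, so $\int\dot W\,X\cdot\Phi\dd x=0$. Consequently \eqref{eq:dual} holds with $P=2P_0-2P_1$ and $C=-C_1$. Lemma \ref{lem:dual} gives $C_1=0$ and $P_1=P_0$. So $P_1$ is constant, hence zero, a contradiction.
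\end{proof}

\subsection{The amplitude of the highest orbital}
The amplitude is not a continuous functional on $\cX$, and the rate $k$ moves with $W$. This calls for a separate argument.

\begin{lemma}\label{lem:amp}
Restrict the branch to the open set on which a given orbital, or a given subshell in the spherical case, is the only top one. The set of $W$ for which its amplitude $a_j$ vanishes identically is of the first category.
\end{lemma}

\begin{proof}
In the spherical case the amplitudes of the top subshell are $c_HY_{\ell_Hm}$, so they vanish simultaneously. By Proposition \ref{prop:asym} it suffices to show that for each $K\in\N$ the relatively closed set
\begin{equation}\label{eq:bad}
\{W:\ |\Phi_W|\le Kr^{-2}h_W\ \text{ for } r\ge1\}
\end{equation}
has empty interior. Suppose that a good $W$ is an interior point, and drop the subscript $W$. Let $\fa$ be defined by \eqref{eq:amp}, with $Y=1$ in the general case, and with $j=(H,0)$ and $Y=Y_{\ell_H0}$ in the spherical case.

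\smallskip
\noindent\emph{Step 1.}
Fix $\dot W\in\cW$. Let the subscript $t$ refer to $W+t\dot W$, and let $\dot\Phi$ be the derivative of $\Phi_t$ at $t=0$. We claim that $\fa(\dot\Phi)=0$.

For small $t$ we have $|\Phi_t|\le c(1+r)^{-3}$, and so $|M_t-1/r|\le cr^{-2}$ uniformly. Thus Lemma \ref{lem:barrier} applies to $\cH_t$ with uniform constants. Write $\{0,t\}=\{\tau,\tau'\}$, where $k_\tau\le k_{\tau'}$. Since $\partial_k\log h=-r-z(\log r)/2k^2$, we have $h_{\tau'}\le h_\tau$ outside a fixed ball. The functions $\Psi_t=(\Phi_t-\Phi_0)/t$ are uniformly bounded. By \eqref{eq:bad}, outside a fixed ball,
\[
|\cH_\tau\Psi_t|=|t|^{-1}\,|(\cH_\tau-\cH_{\tau'})\Phi_{\tau'}|\le cr^{-2}h_\tau .
\]
Also $\Psi_t=o(h_\tau)$ at infinity, again by \eqref{eq:bad}. Hence \eqref{eq:amp} gives $|\int\psi_{t,j}Y\dd\omega|\le cr^{-1/2}h_\tau$ with $c$ independent of $t$. The claim follows by letting $t\to0$.

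\smallskip
\noindent\emph{Step 2.}
Let $(f,Q)\in\cY$ with $f=O(r^{-3/2}h)$ at infinity, and put $(\Psi,\dot E)=\cA^{-1}(f,Q)$. By \eqref{eq:DG} and \eqref{eq:bad},
\[
|\cH\Psi-f|\le c\,\|(f,Q)\|_{\cY}\,r^{-2}h,\qquad r\ge1 .
\]
So $\Xi(f,Q):=\fa(\Psi)$ is well defined by Lemma \ref{lem:barrier}, and for every large $R$
\begin{equation}\label{eq:Xi}
|\Xi(f,Q)|\le c_R\Big(\|f\|_{L^2(r<R)}+\sup_{r>R}\frac{r^{3/2}|f|}{h}+|Q|\Big).
\end{equation}
Hence there are $X\in L^2_{\rm loc}$ and $P_0\in\mathfrak S$ such that
\begin{equation}\label{eq:rep}
\Xi(f,Q)=\int X\cdot f\dd x+\tr(P_0Q)
\end{equation}
for compactly supported $f$. Testing \eqref{eq:Xi} with restrictions of $r^{-3/2}hX/|X|$ to shells shows that $r^{-3/2}h|X|$ is integrable at infinity. In particular $|X||\Phi|\in L^1$. By truncation and \eqref{eq:Xi}, formula \eqref{eq:rep} extends to all $f\in L^2_s$ which are $O(r^{-2}h)$.

\smallskip
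\noindent\emph{Step 3.}
For $\Psi\in C_c^\infty$ the function \eqref{eq:DG} is $O(r^{-2}h)$. By Step 1,
\[
\Xi\big(DG(\dot W,\Psi,\dot E)\big)=\fa(\Psi)-\fa(\dot\Phi)=0 .
\]
Lemma \ref{lem:dual} gives $X=0$ and $P_0=0$. Now choose a smooth $\Psi$ whose inner components vanish and whose top components are equal, for large $r$, to $h$ in the general case and to $hY_{\ell_Hm}$ in the spherical case. By \eqref{eq:conj} and \eqref{eq:bad}, the first component of $\cA(\Psi,0)$ is $O(r^{-2}h)$. Thus \eqref{eq:rep} gives $\fa(\Psi)=0$. But $\fa(\Psi)=\int Y^2\dd\omega>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:mol} and \ref{th:atom}]
Theorem \ref{th:mol}(a) is contained in Proposition \ref{prop:asym}. There are countably many choices of $q$, $n$ and $(\ell_a)$, and countably many branches for each. By Lemma \ref{lem:branch}, for generic $W$ every solution under consideration lies on one of these branches.

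On each branch we apply Lemma \ref{lem:moments} to the differences of the orbital energies and, in the general case, to $|d_{ij}|^2$. In the spherical case we also apply it to the coefficients of $c_H$ in Proposition \ref{prop:sph}, for every possible $H$. After clearing denominators these are non-zero polynomials in $\mathfrak m$. Then we apply Lemma \ref{lem:amp} for every possible top index. Altogether we discard a set of the first category. For the remaining $W$ the assertions follow from Propositions \ref{prop:asym} and \ref{prop:sph}; note that $(d_{in}\cdot\omega)a_n(\omega)\not\equiv0$ when $d_{in}\neq0$ and $a_n\not\equiv0$.
\end{proof}

\section{Applications to neon-like and magnesium-like atoms}\label{sec:app}

In this section $q=2$ and all potentials are radial. We introduce a coupling constant:
\begin{equation}\label{eq:weak}
-\Delta\Phi+V_\tau\Phi+\lambda\big(-Z_1/r+2\tr M-M\big)\Phi=E\Phi,\qquad\int\Phi\Phi^\top\dd x=1 .
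\end{equation}
If $\lambda>0$ and $\Phi$ solves \eqref{eq:weak}, then $\lambda^{-3/2}\Phi(x/\lambda)$ solves \eqref{eq:HF} with
\begin{equation}\label{eq:scale}
V(x)=\lambda^{-2}V_\tau(x/\lambda)-Z_1/|x| .
\end{equation}
Here $V_\tau$, $\tau\in[0,1]$, satisfies (A1), and $\tau\mapsto V_\tau-V_0$ is continuous in $L^\infty$. Radial eigenfunctions are labelled by their angular momentum and number of nodes, and are taken positive near $r=0$.

\subsection{Weak coupling}
The last assertion of the next lemma is of the kind proved for closed-shell ions by Griesemer and Hantsch \cite{GH}.

\begin{lemma}\label{lem:weak}
Fix finitely many distinct subshells which, for all $\tau\in[0,1]$, are eigenstates of $-\Delta+V_\tau$ with negative energies. For small $\lambda$ they continue to a spherical solution of \eqref{eq:weak} which is continuous in $(\lambda,\tau)$ and smooth in $\lambda$, with values in $\cX$. Suppose in addition that for each $\tau$ they span the spectral subspace of $-\Delta+V_\tau$ below a point $\zeta$ of the resolvent set. Then for small $\lambda>0$ this solution gives the unique ground state.
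\end{lemma}

\begin{proof}
We show that $\cA$ is injective at $\lambda=0$. In terms of radial functions, an element of the kernel satisfies $(h_{\ell_a}-\varepsilon_a)\psi_a=\sum_b\dot E_{ab}u_b$, where $h_\ell$ is the radial operator. It also satisfies $\langle\psi_a,u_b\rangle+\langle u_a,\psi_b\rangle=0$ for $\ell_a=\ell_b$. Hence $\dot E_{ab}=(\varepsilon_b-\varepsilon_a)\langle\psi_a,u_b\rangle$ within each block. So $\dot E$ is symmetric with zero diagonal, and since $\dot E\in\mathfrak E$, it is zero. Radial eigenvalues are simple, so $\psi_a$ is a multiple of $u_a$, and thus zero. The implicit function theorem and compactness of $[0,1]$ give the first assertion.

Let $\Pi_0$ be the projection onto the occupied spin orbitals in $L^2(\R^3;\mathbb C^2)$, and let $\mathcal F$ be its Fock operator. It is a small relatively bounded perturbation of $-\Delta+V_\tau$. Therefore $\Pi_0$ is the spectral projection of $\mathcal F$ below $\zeta$, and $|\mathcal F-\zeta|\ge c(1-\Delta)$, locally uniformly in $\tau$. Let $\Pi$ be another projection of rank $N$ with finite kinetic energy, and put $Q=\Pi-\Pi_0$. The Coulomb energy of the density of $Q$ is non-negative, and $|x|^{-1}\le1-\Delta$. So the energy of $\Pi$ exceeds that of $\Pi_0$ by at least
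\[
\tr\big(|\mathcal F-\zeta|Q^2\big)-\frac\lambda2\iint\frac{|Q(x,y)|^2}{|x-y|}\dd x\dd y\ge\Big(c-\frac\lambda2\Big)\tr\big((1-\Delta)Q^2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}(a)]
Take $V_\tau=-2/r$ and $Z_1=0$, so that $Z=2/\lambda$. Up to normalisation, the functions at $\lambda=0$ are
\[
u_{1s}=re^{-r},\quad u_{2s}=r(2-r)e^{-r/2},\quad u_{2p}=r^2e^{-r/2},\quad u_{3s}=r(27-18r+2r^2)e^{-r/3}.
\]
The integrals of $u_{1s}$, $u_{2s}$, $u_{3s}$ against $ru_{2p}$ equal $24(2/3)^5$, $-72$ and $24(6/5)^5\cdot\frac{27}5$. So the corresponding moments $m^1$ are non-zero for small $\lambda$.

For $N=12$ the only top subshell is $3s$. For $N=10$ the solution is the ground state by Lemma \ref{lem:weak}, and the levels $2s$ and $2p$ split at first order. At $\lambda=0$, the derivative $\partial_\lambda\varepsilon_a$ is the integral of $\varphi_{a0}\,((2\tr M-M)\Phi)_{a0}$. The elementary hydrogenic Slater integrals give
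\begin{align*}
\partial_\lambda\varepsilon_{2s}&=2\cdot\frac{17}{81}-\frac{16}{729}+\frac{77+6\cdot83-45}{512}<1.44,\\
\partial_\lambda\varepsilon_{2p}&=2\cdot\frac{59}{243}-\frac{112}{6561}+\frac{2\cdot83-15+5\cdot93-18}{512}>1.63 .
\end{align*}
Hence $2p$ is the only top subshell for small $\lambda>0$.

In both cases Lemma \ref{lem:barrier} applies to \eqref{eq:weak}, with $z=2-\lambda(N-1)$ and constants uniform in small $\lambda\ge0$. By \eqref{eq:amp}, $c_H$ is a uniform limit of continuous functions of $\lambda$. It is non-zero at $\lambda=0$, and thus for small $\lambda$. After rescaling, Proposition \ref{prop:sph} gives \eqref{eq:HMS}.
\end{proof}

\subsection{A ground state which violates the law}

\begin{lemma}\label{lem:path}
There is a continuous path of radial potentials $V_\tau\in C_c^\infty(\R^3\setminus\{0\})$, $\tau\in[0,1]$, with the following properties. The negative spectrum of $-\Delta+V_\tau$ consists of three $s$-levels $1s,2s,3s$ and one $p$-level $2p$. The level $3s$ lies strictly above the others. The moment $\int_0^\infty ru_{2p}u_{3s}\dd r$ is positive for $\tau=0$ and negative for $\tau=1$.
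\end{lemma}

\begin{proof}
We first consider the potentials $-\sum_{i=1}^3\gamma_i\varrho_i^{-1}\delta(r-\varrho_i)$. Here $(\varrho_1,\varrho_2,\varrho_3)=(\eta,1,1/\eta)$ with $\eta>0$ small, $\gamma_2=\gamma:=e^2/2\in(3,4)$, and $\gamma_1,\gamma_3\in[1/2,2]$. By the Birman--Schwinger principle, the number of negative levels with angular momentum $\ell$ is the number of eigenvalues greater than $1$ of the matrix
\begin{equation}\label{eq:BS}
\Big(\frac{\sqrt{\gamma_i\gamma_j}}{2\ell+1}\,\eta^{(\ell+1/2)|i-j|}\Big)_{i,j=1}^3 .
\end{equation}
For small $\eta$ there are thus at most three $s$-levels, exactly one $p$-level, and no others.

The middle shell alone has the $p$-level $-1$, with the eigenfunction
\[
u(r)=e\Big(\cosh r-\frac{\sinh r}r\Big)\quad(r\le1),\qquad u(r)=\frac{e^{1-r}}2\Big(1+\frac1r\Big)\quad(r\ge1).
\]
At negative energies the Birman--Schwinger matrix is bounded entrywise by \eqref{eq:BS}. So the $p$-level tends to $-1$ as $\eta\to0$. The corresponding unit eigenvector $\xi$ tends to $(0,1,0)$, and $\xi_3$ is exponentially small in $1/\eta$. The eigenfunction is $\sum_i\xi_i(\gamma_i/\varrho_i)^{1/2}\mathsf G(r,\varrho_i)$, where the free radial Green function obeys $\mathsf G(r,\varrho)\le\varrho e^{-|r-\varrho|/2}$. Hence, suitably normalised, $u_{2p}\to u$ in $L^1((1+r)^2\dd r)$, uniformly in $\gamma_1,\gamma_3$.

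For $\theta\in[1,\gamma]$ let
\[
f_\theta(r)=-1+\theta(1-r)\quad(r\le1),\qquad f_\theta(r)=-1+(\gamma-\theta)(r-1)\quad(r\ge1),
\]
and put $I(\theta)=\int_0^\infty ruf_\theta\dd r$. We have $0\le u\le r^2$ on $[0,1]$, $\int_1^\infty ru\dd r=\frac32$ and $\int_1^\infty r(r-1)u\dd r=2$. Therefore
\[
I(1)\ge-\tfrac15-\tfrac32+2(\gamma-1)>0,\qquad I(\gamma)\le\tfrac34-\tfrac32<0 .
\]
Fix $\theta_0,\theta_1\in(1,\gamma)$ with $I(\theta_0)>0>I(\theta_1)$, and let $\theta$ be either of them. Modify $f_\theta$ continuously so that it is proportional to $r$ on $[0,\eta]$ and constant on $[1/\eta,\infty)$. For small $\eta$ the result is positive near $0$ and has two zeros in $(0,\infty)$. It solves the $s$-wave equation at zero energy for
\[
\gamma_1=1+\frac{\theta\eta}{f_\theta(\eta)},\qquad\gamma_3=\frac{\gamma-\theta}{\eta f_\theta(1/\eta)} .
\]
Both numbers tend to $1$ as $\eta\to0$. We fix $\eta$ so small that the integral of the modified function against $ru_{2p}$ has the sign of $I(\theta)$.

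By Sturm's theorem there are two negative $s$-levels. So \eqref{eq:BS} with $\ell=0$ has two eigenvalues above $1$. The third equals $1$, and its eigenvector has no zero entry. A slight increase of $\gamma_3$ therefore creates a level $3s$ just below zero. Up to a positive factor, its eigenfunction is uniformly bounded and locally uniformly close to the modified $f_\theta$. Hence $\int ru_{2p}u_{3s}\dd r$ has the sign of $I(\theta)$.

We join the two points $(\gamma_1,\gamma_3)$ obtained from $\theta_0$ and $\theta_1$ to $(2,2)$ by segments. There are three $s$-levels along this path, by monotonicity. The first two shells are a form perturbation of rank two in the $s$-wave. So the level $3s$ is not lower than the bottom of the spectrum for the third shell alone, which is at least $-(\gamma_3\eta)^2/4\ge-\eta^2$. Thus $3s$ lies above $2p$.

Finally we replace the delta functions by narrow smooth bumps. This changes the quadratic form by an arbitrarily small multiple of $\|\nabla\psi\|_2^2$, uniformly along the path. Since $1$ is not an eigenvalue of \eqref{eq:BS} on the path, the numbers of levels do not change. The levels and the eigenfunctions converge, with uniform exponential decay, so the strict inequalities persist.
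\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}(b)]
Apply Lemma \ref{lem:weak} with the path of Lemma \ref{lem:path} and $Z_1=12$. Fix $\lambda>0$ so small that for all $\tau$ the solution is the ground state with $3s$ as its only top subshell, and that $m^1_{2p,3s}$ has opposite signs at $\tau=0$ and $\tau=1$. Choose $\tau$ with $m^1_{2p,3s}=0$ and rescale. By \eqref{eq:scale} the potential has the required form.

The multipole moments which occur in \eqref{eq:kappa} for $b=3s$ and $a\in\{1s,2s,2p\}$ are now all zero. Hence $\kappa_{a,3s}u_{3s}=O(e^{-3kr/2})$. Lemma \ref{lem:rough} applies to the five inner orbitals, with $\kappa$ equal to the smallest of $3k/2$ and the inner rates $k_i$. Since $\kappa>k$, these orbitals are $O(e^{-br})$ for some $b>k$.
\end{proof}

\end{document}
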